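# On the Optimality of the Expurgated Exponent for Codes and Barcodes Selected from a Random Library

Claude

*Autonomous unpublished manuscript*

**Abstract—**Tandon, Tan and Varshney expressed the bee-identification error exponent with absentee bees in terms of the channel reliability function. That function is unknown at low rates, where the best classical lower bound is obtained by expurgating a random code. We prove a matching converse for codebooks selected, by an *arbitrary* rule, from a larger library of random words. For every discrete memoryless channel whose zero-error capacity is zero, and at every rate, the best subcode of a subexponentially larger library has exactly the larger of the random coding and expurgated exponents. For the binary symmetric channel (BSC), and for all positive definite channels away from the critical rate, this remains true for some *exponentially* larger libraries. For the BSC at low rates, the library rate may approach the midpoint between the Gilbert–Varshamov bound and the first linear programming bound. We obtain an explicit bee-identification exponent and capacity, with a strong converse, for every crossover probability. The problem for unrestricted codebooks remains open.

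**Index Terms—**Bee-identification problem, reliability function, expurgated exponent, Gilbert–Varshamov bound, graph containers, strong converse.

## I. Introduction

A colony of $m$ bees is tagged with barcodes of length $n$. A picture of the hive shows a uniformly random set of $m-k$ bees, in uniformly random order. Each visible barcode passes independently through a discrete memoryless channel (DMC) $W$. The decoder knows the codebook and must name every bee in the picture.

Tandon, Tan and Varshney introduced this problem for $k=0$ in [1]. In [2], they showed that for $m=2^{nR}$ and $k=\alpha m$ the best error exponent is $|E(R)-R|^+$, where $E$ is the reliability function of the channel and $|x|^+=\max(0,x)$. They also showed that the capacity is the root of $E(R)=R$.

These formulas leave the value of the exponent open. For the BSC, it is positive only below the critical rate, where $E$ is known only on a subinterval [6], [7]. The best known lower bound on $E$ is Gallager's [3], obtained by drawing $2m$ random words and discarding the worse half.

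We ask how much can be gained by drawing many more words and keeping the best $m$, found by exhaustive search if necessary. This also models barcodes obtained by screening a pool of randomly manufactured tags. When the pool contains every word, the question is the reliability problem itself.

Related work has mainly concerned the random code as drawn. Its typical exponent on the BSC was found in [5], and its large deviations and concentration were studied in [9], [10]. In [11], it was shown that discarding a vanishing fraction of the words suffices to reach the expurgated exponent. Expurgated lower bounds for bee identification appear in [8]. These results do not determine the exponent of the best subcode, because removing words changes the error probabilities of those that remain.

Our converse uses the container method of Kleitman and Winston [12]. It was combined with eigenvalue bounds by Alon and Rödl [13], and was used to count codes in [14]. The least eigenvalue also drives recent work on high-dimensional hard spheres [15].

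### A. Error Exponents for a Random Library

Logarithms are to base 2. The channel $W$ has finite alphabets $\mathcal X$ and $\mathcal Y$, with $|\mathcal X|\ge2$. We assume throughout that its zero-error capacity is zero, that is,
$$Z(a,b)\triangleq\sum_y\sqrt{W(y|a)W(y|b)}>0\qquad\text{for all }a,b\in\mathcal X .$$

Words come from a set $\Omega$ of one of two kinds.

- For BSC($p$), with $0<p<1/2$, we take $\Omega=\{0,1\}^n$ and let $P$ be the uniform distribution on $\{0,1\}$. Joint types are averaged with those of the complemented words, so the joint type of a pair records only its Hamming distance.
- For a general DMC, $\Omega$ is the class of words of type $P_n$, where $P_n\to P$ and $P$ has full support.

In both cases $|\Omega|=2^{nH(P)+o(n)}$.

A *library* $L=(x_1,\dots,x_N)$ consists of independent uniform elements of $\Omega$. After seeing $L$, the designer selects any $m$ of its entries and any decoder. Let $P_{\rm e}(L,m)$ be the least average error probability attainable in ordinary transmission. Let $\underline D(L,m,k)$ be the least attainable bee-identification error probability. We study the regime
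$$\tfrac1n\log m\to R>0,\qquad \tfrac1n\log N\to r<\infty,\qquad N\ge 2m,\qquad k=\lfloor\alpha m\rfloor, \tag{1}$$
with $0<\alpha<1$ fixed. We write "w.h.p." for events whose probability over $L$ tends to 1.

### B. Our Contributions

We determine the exponents of $P_{\rm e}$ and $\underline D$ for the BSC at *every* code rate, for all library rates below an explicit $r_0(R)>R$ (Theorem 1). This gives the bee-identification capacity and a strong converse for every $p$ (Theorem 2). In such libraries the Gilbert–Varshamov (GV) bound is tight (Theorem 3).

Our most general result is Theorem 4. It shows that the classical lower bound on the reliability function is the exact exponent when $r=R$, for every channel considered here. For positive definite channels, it remains exact on an interval of larger $r$.

The main new tool is an exponentially small bound on the negative eigenvalues of the graph joining words of a given positive definite joint type (Lemma 5).

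## II. Bounds on the Error Probability

For an index $i$ and an index set $B$, let $q(i,B)$ be the probability that, when $x_i$ is sent, some $x_j$ with $j\in B\setminus\{i\}$ is at least as likely as $x_i$. Define
$$\theta(L,s)\triangleq\min_{|B|=s}\ \max_{i\in B}\ q(i,B).$$

### A. Subcode based bounds on $P_{\rm e}$ and $\underline D$

The first lemma adapts the reduction in [2] to a library.

**Lemma 1.** *We have $\frac14\theta(L,\lceil m/2\rceil)\le P_{\rm e}(L,m)\le\theta(L,m)$. Further, let $1\le s\le (k+1)/2$, $k<m$ and $\Lambda=(m-k)\theta(L,s)$. Then*
$$\Big(1-\frac{2s}{k+1}\Big)\frac{\Lambda}{4+\Lambda}\le \underline D(L,m,k)\le\min\{1,\,m\,\theta(L,m)\}. \tag{2}$$

*Proof:* See Appendix A.

### B. Container based lower bound on $\theta(L,s)$

Call a loopless graph on $\Omega$ *$(\beta,\rho)$-dense* if every $A\subseteq\Omega$ with $|A|\ge\beta|\Omega|$ contains at least $\rho|A|^2$ ordered adjacent pairs. A library inherits this property for much smaller sets.

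**Lemma 2.** *Suppose a graph on $\Omega$ is $(\beta,\rho)$-dense and $\beta N\le s/22$. Put $u=1+\lfloor\rho^{-1}\ln(1/\beta)\rfloor$. With probability at least $1-(|\Omega|+1)^u2^{-s/4}$, every index set of size $s$ contains at least $s^2/(8u)$ ordered pairs $(i,j)$ with $x_i$ adjacent to $x_j$.*

*Proof:* See Appendix B.

For a distribution $V$ on $\mathcal X^2$ with both marginals $P$, let $(X,X',Y)$ have the law
$$V(a,b)\sqrt{W(y|a)W(y|b)}\,\big/\,Z(a,b), \tag{3}$$
and set
$$I(V)\triangleq I(X;X'),\qquad I_Y(V)\triangleq I(X;Y),\qquad d(V)\triangleq-\mathbb E\log Z(X,X').$$
A sequence of graphs on $\Omega$ *has type $V$* if the joint types of adjacent pairs converge uniformly to $V$.

**Lemma 3.** *Let $V$ be symmetric, and let $s\le N$ satisfy $\frac1n\log s\to R>I(V)$. Suppose there are graphs of type $V$ that are $\big(s/(22N),\,2^{-nI(V)-o(n)}\big)$-dense. Then w.h.p.*
$$-\tfrac1n\log\theta(L,s)\le d(V)-\big|R-I(V)-|r-I_Y(V)|^+\big|^++o(1). \tag{4}$$

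*Proof:* See Appendix C.

### C. Eigenvalue based bounds on the density of pairs

For $0<\delta<1/2$, define
$$R_{\rm GV}(\delta)\triangleq1-H(\delta),\quad R_{\rm LP}(\delta)\triangleq H\big(\tfrac12-\sqrt{\delta(1-\delta)}\big),\quad \gamma(\delta)\triangleq\frac{R_{\rm LP}(\delta)-R_{\rm GV}(\delta)}2 .$$
Here $R_{\rm LP}$ is the first linear programming bound [17]. The inequality $H(x)>4x(1-x)$ on $(0,1/2)$ gives $\gamma(\delta)>0$.

**Lemma 4.** *Let $t$ be even with $t/n\to\delta$, and let $0<\gamma'<\gamma(\delta)$. For large $n$, the graph joining binary words at distance $t$ is $\big(2^{-n\gamma'},\binom nt2^{-n-1}\big)$-dense.*

**Lemma 5.** *Let $\Omega$ be a type class, and let $V$ be symmetric with positive entries and marginals $P$. There are $\big(\beta,2^{-nI(V)-o(n)}\big)$-dense graphs of type $V$ in each of the following cases.*

*(a) $\beta=2^{-o(n)}$ is any prescribed sequence.*

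*(b) Every entry and every eigenvalue of the matrix $V$ exceeds $\xi>0$, and $\beta=2^{-n\gamma}$, where $\gamma>0$ depends only on $\xi$ and $|\mathcal X|$.*

*Proofs:* See Appendix D.

Part (a) is a weak form of the Frankl–Rödl theorem [16], and we include its short proof. The point of part (b) is that the sets may be exponentially sparse with *no* loss in the exponent of the pair density.

## III. Bee-Identification Exponent and the Optimality of Expurgation

Consider BSC($p$), and write $z=\sqrt{4p(1-p)}$. Following the notation of [2], [5], put
$$B_p=-\log z,\qquad R_0=1-\log(1+z),\qquad \delta_1=\frac z{1+z},$$
$$R_{\rm ex}=1-H(\delta_1),\qquad R_{\rm cr}=1-H\Big(\frac{\sqrt p}{\sqrt p+\sqrt{1-p}}\Big).$$
Let $\delta_{\rm GV}$ be the inverse of $R_{\rm GV}$. The classical lower bound on the reliability function, attained by typical linear codes, is
$$E_{\rm TLC}(R,p)=\begin{cases}\delta_{\rm GV}(R)B_p,&0<R\le R_{\rm ex},\\ R_0-R,&R_{\rm ex}\le R\le R_{\rm cr},\\ D(\delta_{\rm GV}(R)\|p),&R_{\rm cr}\le R\le1-H(p),\\0,&R\ge 1-H(p).\end{cases}$$
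Define
$$r_0(R)\triangleq\begin{cases}R+\gamma(\delta_{\rm GV}(R)),&0<R\le R_{\rm ex},\\ \min\{R+\gamma(\delta_1),\,R_{\rm cr}\},&R_{\rm ex}<R<R_{\rm cr},\\ \infty,&R\ge R_{\rm cr}.\end{cases}$$
Thus $r_0(R)>R$ for every $R$.

**Theorem 1.** *For BSC($p$) in the regime (1), if $r<r_0(R)$, then in probability*
$$-\tfrac1n\log P_{\rm e}(L,m)\to E_{\rm TLC}(R,p),\qquad -\tfrac1n\log \underline D(L,m,k)\to|E_{\rm TLC}(R,p)-R|^+ .$$

*Proof:* See Appendix E.

**Remark 1.** The exponents do not depend on $r$. An optimal choice among exponentially many candidates per barcode does no better than discarding half of $2m$ words.

**Remark 2.** For $R\le R_{\rm ex}$, the value $r_0(R)$ is the average of $R_{\rm GV}$ and $R_{\rm LP}$ at distance $\delta_{\rm GV}(R)$. The same average occurs in Samorodnitsky's lower bound on Delsarte's linear program [18].

### A. Capacity of the bee-identification problem

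Let $R_p^\dagger$ be the unique root of $E_{\rm TLC}(R,p)=R$.

**Theorem 2.** *Fix a library rate $r$ with $R_p^\dagger<r<r_0(R_p^\dagger)$. In the regime (1), $\underline D(L,m,k)$ tends in probability to 0 if $R<R_p^\dagger$, and to 1 if $R>R_p^\dagger$.*

*Proof:* See Appendix F.

### B. Computation of the capacity

Since $R_0\le 2R_{\rm cr}$ [1], we have $R_p^\dagger=R_0/2$ whenever $R_0\ge2R_{\rm ex}$. Otherwise $R_p^\dagger=\delta B_p$, where $\delta\in(0,1/2)$ solves $1-H(\delta)=\delta B_p$.

For example, $p=0.01$ gives $R_p^\dagger\approx0.369$ and $r_0(R_p^\dagger)\approx0.469$. Screening $2^{0.46n}$ random barcodes therefore supports about $2^{0.369n}$ bees, and no exponentially larger colony.

### C. The case of minimum distance

Lemmas 2 and 4 have the following consequence, in the manner of [13].

**Theorem 3.** *Fix $0<\delta<1/2$.*

*(a) If $R_{\rm GV}(\delta)<r<R_{\rm GV}(\delta)+\gamma(\delta)$, then w.h.p. the largest subcode of $L$ with minimum distance greater than $\delta n$ has size $2^{nR_{\rm GV}(\delta)+o(n)}$.*

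*(b) Let $\varphi$ be the fraction of all binary $m\times n$ codebooks with minimum distance greater than $\delta n$. Then $\varphi=2^{-o(m)}$ if $R<R_{\rm GV}(\delta)$, whereas $\varphi\le2^{-nm(\gamma(\delta)-o(1))}$ if $R>R_{\rm GV}(\delta)$.*

*Proof:* See Appendix F.

### D. Extension of results to discrete memoryless channels

For composition $P$, the random coding and expurgated exponents are [4, Ch. 10]
$$E_{\rm r}(R)=\min_{Q:\,Q_X=P}\big\{D(Q\|P\times W)+|I(Q)-R|^+\big\},\qquad E_{\rm ex}(R)=\min_{V:\,I(V)\le R}\big\{d(V)+I(V)-R\big\}.$$
Here $Q$ is a distribution on $\mathcal X\times\mathcal Y$ with mutual information $I(Q)$, and $V$ has both marginals $P$. Put $E_{\rm cl}=\max\{E_{\rm r},E_{\rm ex}\}$.

For $0\le\lambda\le1$, let $V_\lambda$ minimize $I(V)+\lambda d(V)$. Set $R_{\rm ex}=I(V_1)$ and $R_{\rm cr}=I_Y(V_1)$.

Call $W$ *positive definite* if the matrix $[Z(a,b)^\lambda]$ is positive definite for all $0<\lambda\le1$. This is the strict form of Jelinek's condition [19]. It holds whenever $Z(a,b)$ has a common value in $(0,1)$ for $a\ne b$. It therefore covers the binary-input channels and the $q$-ary symmetric and erasure channels of positive capacity.

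**Theorem 4.** *Consider the regime (1), with the library drawn from a type class. Assume one of the following.*

*(a) $r=R$.*

*(b) $W$ is positive definite, $R<R_{\rm cr}$ and $r<R+\gamma$, for a certain $\gamma=\gamma(R,P,W)>0$.*

*(c) $R>R_{\rm cr}$.*

*Then in probability*
$$-\tfrac1n\log P_{\rm e}(L,m)\to E_{\rm cl}(R),\qquad -\tfrac1n\log\underline D(L,m,k)\to|E_{\rm cl}(R)-R|^+ .$$
*Moreover, $\underline D(L,m,k)\to1$ in probability if $E_{\rm cl}(R)<R$.*

*Proof:* See Appendix G. Case (c) rests on the classical sphere-packing bound and is included for completeness.

**Remark 3.** Some upper limit on $r$ is necessary in (b). For a square prime power $q\ge49$, algebraic geometry codes have relative distance $\delta$ above the $q$-ary GV distance at some rates [20]. On a $q$-ary symmetric channel with Bhattacharyya distance $B$, their exponent is at least $\delta B-R$, which exceeds $E_{\rm cl}(R)$ for large $B$. A suitable translate has a subcode of the same asymptotic rate and asymptotically uniform composition. W.h.p., a library with $r>\log q$ contains that subcode.

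## IV. Reflections

The expurgated exponent is usually regarded as a lower bound. We have shown that it is also the exact answer to a selection problem, and that for positive definite channels it withstands an exponential enlargement of the library. In this setting, the formulas of [2] become explicit.

We have not determined the unrestricted reliability function of the BSC. A library of rate $r<1$ contains about a fraction $2^{-n(1-r)}$ of any fixed code that is large enough. Extending Theorem 3(a) to all $r<1$ would therefore prove the binary GV bound tight. By Remark 3, a proof for the unrestricted BSC would need more than positive definiteness.

Future work includes finding the largest admissible library rate, and treating exponentially larger libraries for channels that are not positive definite.

## Appendix A: Proof of Lemma 1

We first observe that

$(*)$ every index set $B$ has fewer than $s$ elements $i$ with $q(i,B)<\theta(L,s)$.

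Otherwise, $s$ such elements would form a set contradicting the definition of $\theta(L,s)$.

Maximum likelihood (ML) decoding with uniform tie-breaking is optimal in both problems. In transmission with codebook $B$, its error probability for word $i$ lies between $q(i,B)/2$ and $q(i,B)$. Together with $(*)$, this gives the bounds on $P_{\rm e}$. Independent decoding and the union bound give the upper bound in (2).

For the lower bound, fix a codebook and condition on the assignment of bees to observations. Let $A$ be the set of absent bees. Let $J$ count the present bees whose observation is at least as likely under some absent barcode as under their own.

Each such bee gives a different assignment that is at least as likely as the true one. The decoder is therefore correct with probability at most $\mathbb E[1/(1+J)]$. The variable $J$ is a sum of independent indicators with mean $\mu=\sum_{i\text{ present}}q(i,A)$, so
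$$\mathbb E\frac1{1+J}=\int_0^1\mathbb E(1-t)^J\,dt\le\frac{1-e^{-\mu}}{\mu}\le\frac2{2+\mu}.$$
The conditional error probability is thus at least $\mu/(2+\mu)$.

Now choose a present bee $i$ uniformly. Given the set $A\cup\{i\}$, the index $i$ is uniform among its $k+1$ elements. By $(*)$, the expected fraction of present bees with $q(i,A)<\theta(L,s)$ is at most $s/(k+1)$. By Markov's inequality, $\mu\ge\Lambda/2$ with probability at least $1-2s/(k+1)$. This proves (2). ∎

## Appendix B: Proof of Lemma 2

Fix an ordering of $\Omega$. Given any set $C\subseteq\Omega$, start with $A=\Omega$ and $S=\emptyset$. While $|A|\ge\beta|\Omega|$, let $v$ be the first vertex of maximum degree in the graph induced on $A$, and proceed as follows.

- If $v\notin C$, delete $v$ from $A$.
- If $v\in C$, add $v$ to $S$ and delete its neighbors from $A$.

The degree of $v$ is at least $\rho|A|$. Each addition to $S$ therefore multiplies $|A|$ by at most $1-\rho$, and so $|S|\le u$.

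Running the procedure on $S$ in place of $C$ produces the same steps. Hence the final set depends only on $S$, and we denote it by $A(S)$. There are at most $(|\Omega|+1)^u$ such sets, each of size less than $\beta|\Omega|$. Every element of $C\setminus A(S)$ has a neighbor in $S\subseteq C$.

A fixed set $A(S)$ contains at least $s/4$ library entries with probability at most $(4e\beta N/s)^{s/4}\le2^{-s/4}$. With the probability stated in the lemma, none of them does.

On this event, suppose that an index set $B$ of size $s$ has fewer than $s^2/(8u)$ ordered adjacent pairs. Then the set $B'$ of its indices having at most $s/(4u)$ neighbors in $B$ satisfies $|B'|>s/2$. Run the procedure on $C=\{x_i:i\in B'\}$. At most $u\cdot s/(4u)=s/4$ indices of $B'$ have words outside $A(S)$. Thus $A(S)$ contains more than $s/4$ library entries, a contradiction. ∎

## Appendix C: Proof of Lemma 3

In Lemma 2 we have $u\le2^{nI(V)+o(n)}$, which is exponentially smaller than $s$. Write $e(B)$ for the number of ordered adjacent pairs in $B$. Then w.h.p. every $B$ of size $s$ satisfies
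$$e(B)\ge s^2\,2^{-nI(V)-o(n)}. \tag{5}$$

Let $Q$ be the law of $(X,Y)$ in (3). By symmetry, it is also the law of $(X',Y)$. Say that $x$ *matches* $y$ if $W^n(y|x)>0$ and the joint type of $(x,y)$ is within $\varepsilon_n$ of $Q$. If $\varepsilon_n\to0$ slowly enough, the method of types gives three uniform estimates.

1. Two adjacent words both match at least $2^{nH(Y|X,X')-o(n)}$ outputs.
2. If $x$ matches $y$, then $W^n(y|x)\ge w$, where $w=2^{n\mathbb E\log W(Y|X)-o(n)}$.
3. At most $2^{nH(X|Y)+o(n)}$ words match a given output.

For the first estimate, take the outputs whose conditional type given the two words approximates (3), with no larger support. For the BSC and adjacent words at relative distance $\delta$, matching means being at relative distance $\delta/2+(1-\delta)p+o(1)$.

From (3) and symmetry,
$$H(Y|X,X')+\mathbb E\log W(Y|X)=-d(V).$$

For an index set $B$, let $\ell(y)$ count its words that match $y$, and put $\ell^*=\max_y\ell(y)$. At output $y$, all but at most one of these words have a competitor that is at least as likely. If $e(B)>0$, it follows that
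$$\sum_{i\in B}q(i,B)\ge w\sum_y|\ell(y)-1|^+\ge\frac w{\ell^*}\sum_y\ell(y)(\ell(y)-1)\ge\frac{e(B)}{\ell^*}\,2^{-nd(V)-o(n)}. \tag{6}$$

By (5), every $B$ of size $s$ contains an adjacent pair. Applying (6) to that pair gives
$$\theta(L,s)\ge2^{-nd(V)-o(n)}. \tag{7}$$

Next, the number of library entries matching a fixed $y$ is binomial, with mean at most $\mu_n=2^{n(r-I_Y(V))+o(n)}$. It exceeds $\max\{n^2,6\mu_n\}$ with probability at most $2^{-n^2}$. A union bound over $y$ shows that w.h.p. $\ell^*\le2^{n|r-I_Y(V)|^++o(n)}$ for all $B$ simultaneously. Now (5) and (6) give
$$\theta(L,s)\ge2^{\,n(R-I(V)-|r-I_Y(V)|^+-d(V))-o(n)}.$$
Together with (7), this is (4). ∎

## Appendix D: Proofs of Lemmas 4 and 5

Consider a $\Delta$-regular graph on $\Omega$, and let $G$ be its adjacency matrix divided by $\Delta$. Suppose all eigenvalues of $G$ are at least $-\eta$. For a set $A$ of density $a$, separating the constant component of $1_A$ gives $\langle1_A,G1_A\rangle\ge a^2-\eta a$ under the uniform measure. Hence
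$$\text{the graph is }\big(2\eta,\ \Delta/(2|\Omega|)\big)\text{-dense.} \tag{8}$$

### Proof of Lemma 4

The characters of weight $j$ have eigenvalue $K_t(j)/\binom nt$, where $K_t$ is the Krawtchouk polynomial. As polynomials in $v=n-2j$, the functions $f_i=i!\,K_i$ satisfy
$$f_0=1,\qquad f_1=v,\qquad f_{i+1}=vf_i-i(n-i+1)f_{i-1}.$$
Thus $f_t$ is the characteristic polynomial of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries at most $\sqrt{t(n-t+1)}$. Since $t$ is even, $f_t(v)>0$ for $|v|>2\sqrt{t(n-t+1)}$.

A negative eigenvalue therefore requires $|j/n-1/2|\le\sqrt{\delta(1-\delta)}+o(1)$. Its multiplicity is then at least $\binom nj\ge2^{nR_{\rm LP}(\delta)-o(n)}$. On the other hand,
$$\operatorname{tr}G^2=2^n\Big/\binom nt=2^{nR_{\rm GV}(\delta)+o(n)}.$$
Every negative eigenvalue thus has modulus at most $2^{-n\gamma(\delta)+o(n)}$, and (8) applies. ∎

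### Proof of Lemma 5(a)

If $|A|\ge\beta|\Omega|$, then $P^n(A)\ge2^{-o(n)}$. By the blowing-up lemma [4, Ch. 5], there is $t=o(n)$, independent of $A$, such that the Hamming $t$-neighborhood $A^t$ has $P^n$-probability at least $9/10$.

Under $V^n$, with probability at least $1/2$ for large $n$, both words lie in $A^t$ and their joint type is within $n^{-1/3}$ of $V$ in every entry. There are therefore at least $2^{nH(V)-o(n)}$ such pairs.

Replace each word by a nearest element of $A$. This map on pairs is at most $2^{o(n)}$-to-one, and each image has joint type within $n^{-1/3}+2t/n$ of $V$. Define adjacency by this tolerance. The graph is loopless for large $n$, since $V$ has positive off-diagonal entries. As $|A|^2\le2^{2nH(P)+o(n)}$ and $I(V)=2H(P)-H(V)$, the claim follows. ∎

### Proof of Lemma 5(b)

Choose a symmetric joint type $V_n\to V$ with marginals $P_n$, by rounding the off-diagonal entries and adjusting the diagonal. For large $n$, its entries and eigenvalues exceed $\xi$. Join two words when their joint type is $V_n$. This graph is regular, with $\Delta/|\Omega|=2^{-nI(V)+o(n)}$. By (8), it suffices to bound its negative eigenvalues. Put $h=\lfloor\xi^2n/8\rfloor$.

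*Step 1: $\langle f,Gf\rangle\ge0$ whenever $f$ depends only on the first $h$ coordinates.*

Fix letter pairs $(a_e,b_e)$, $1\le e\le n$, with empirical distribution $V_n$. Listing them in uniformly random order gives a uniformly random ordered edge. Let $E_e$ be the $\mathcal X\times\mathcal X$ matrix whose only nonzero entry is a 1 at $(a_e,b_e)$. Up to a positive factor, the quadratic form on functions of $h$ coordinates has matrix
$$\sum_{e_1,\dots,e_h\text{ distinct}}E_{e_1}\otimes\cdots\otimes E_{e_h}.$$

Put $M_e=(nV_n)^{-1/2}E_e(nV_n)^{-1/2}$. Then $\sum_eM_e=\mathrm{Id}$, and $\|M_e\|\le1/(\xi n)$ in operator norm. By congruence, it suffices to prove positive definiteness with $M_e$ in place of $E_e$.

For nonempty $T\subseteq[h]=\{1,\dots,h\}$, define
$$w_T=(-1)^{|T|-1}(|T|-1)!\,\sum_eM_e^{\otimes T},$$
acting as the identity on the tensor factors outside $T$. Each $w_T$ is symmetric because $V_n$ is. Operators indexed by disjoint sets commute, and $w_T=\mathrm{Id}$ when $|T|=1$.

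For $S\subseteq[h]$ and $0\le\zeta\le1$, let
$$F_S(\zeta)=\sum_{\text{partitions }\mathcal P\text{ of }S}\ \ \prod_{T\in\mathcal P,\ |T|\ge2}\zeta\,w_T,\qquad F_\emptyset=\mathrm{Id}.$$
The indicator that $e_1,\dots,e_h$ are distinct equals $\sum_\sigma\operatorname{sgn}(\sigma)\,1\{e_{\sigma(i)}=e_i\text{ for all }i\}$, summed over the permutations $\sigma$ of $[h]$. Grouping permutations by their cycles shows that the matrix we need is $F_{[h]}(1)$.

Fix $\zeta$. We claim that every $F_S$ is invertible and that
$$\|F_{S\setminus i}F_S^{-1}\|\le2\qquad\text{for all }i\in S. \tag{9}$$
The argument is a matrix version of Dobrushin's induction for polymer models [21]. Assume the claim for smaller sets. Separating the block that contains $i$ gives
$$F_SF_{S\setminus i}^{-1}=\mathrm{Id}+\zeta\sum_{i\in T\subseteq S,\ |T|\ge2}w_T\,F_{S\setminus T}F_{S\setminus i}^{-1}. \tag{10}$$

Suppose $|T|=j+1$. The product $F_{S\setminus T}F_{S\setminus i}^{-1}$ telescopes into $j$ factors of the form (9), so its norm is at most $2^j$. There are at most $h^j/j!$ such sets $T$, and $\|w_T\|\le j!\,\xi^{-1}(\xi n)^{-j}$. The sum in (10) therefore has norm at most
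$$\frac1\xi\sum_{j\ge1}\Big(\frac{2h}{\xi n}\Big)^j\le\frac1\xi\sum_{j\ge1}\Big(\frac\xi4\Big)^j\le\frac13 .$$
So the right side of (10) has an inverse of norm at most 2, which proves the claim.

Thus $F_{[h]}(\zeta)$ is a continuous path of invertible symmetric matrices starting at the identity. No eigenvalue crosses zero, and $F_{[h]}(1)$ is positive definite.

*Step 2: Every negative eigenvalue has multiplicity at least $2^{h-o(n)}$.*

The matrix $G$ commutes with coordinate permutations, so each eigenspace is a representation of the symmetric group $S_n$. We use three standard facts about the irreducible representation indexed by a partition $\nu$ of $n$ [22].

- It occurs in the functions on $\Omega$ only if $\nu$ has at most $|\mathcal X|$ parts (Young's rule).
- It has a nonzero vector fixed by $S_{n-h}$ if $\nu_1\ge n-h$ (the branching rule).
- With at most $|\mathcal X|$ parts, its dimension is at least $(n+|\mathcal X|)^{-|\mathcal X|^2}\,n!/\prod_i\nu_i!$ (the hook formula).

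A function on a type class that is fixed by permutations of the last $n-h$ coordinates depends only on the first $h$. By Step 1, a negative eigenspace contains no such nonzero function. Each of its irreducible constituents therefore has $\nu_1<n-h$. Since $H(\nu/n)\ge-\log(\nu_1/n)\ge h/n$, the dimension is at least $2^{h-o(n)}$.

*Step 3: A trace bound.*

We finish with the trace method, which was used on type classes in [23]. Let $\Pi(a,b)=V_n(a,b)/P_n(a)$. The standard estimate for conditional type classes gives $G\le(n+1)^{|\mathcal X|^2}\Pi^{\otimes n}$ entrywise on $\Omega\times\Omega$.

The stochastic matrix $\Pi$ has entries at least $\xi$. Apart from its simple eigenvalue 1, its eigenvalues therefore have modulus at most $1-\xi$. Fix $j$ such that $\log(1+|\mathcal X|(1-\xi)^{2j})\le\xi^2/16$. Then
$$\operatorname{tr}G^{2j}\le2^{o(n)}(\operatorname{tr}\Pi^{2j})^n\le2^{n\xi^2/16+o(n)}.$$
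By Step 2, every negative eigenvalue has modulus at most $2^{-n\xi^2/(32j)+o(n)}$. The lemma follows from (8) with $\gamma=\xi^2/(64j)$. ∎

## Appendix E: Proof of Theorem 1

Write $E^*=E_{\rm TLC}(R,p)$. We show that for every $\varepsilon>0$, and every sequence $s\le N$ with $\frac1n\log s\to R$, w.h.p.
$$\theta(L,m)\le2^{-n(E^*-\varepsilon)}, \tag{11}$$
$$\theta(L,s)\ge2^{-n(E^*+\varepsilon)}. \tag{12}$$
The theorem then follows from Lemma 1, using $s=\lceil m/2\rceil$ for $P_{\rm e}$ and $s=\lceil m/n\rceil$ for $\underline D$.

*Achievability.* This is the classical argument [3], [4], and it applies to either kind of library. Let $B$ consist of the first $2m$ indices, and fix $i\in B$. The random coding bound gives $\mathbb E\,q(i,B)\le2^{-nE_{\rm r}(R)+o(n)}$. The expected number of other words in $B$ having joint type $V$ with $x_i$ is at most $2^{n(R-I(V))+o(n)}$.

These are polynomially many quantities. By Markov's inequality, with probability at least $1-1/n$ none exceeds its mean by more than a polynomial factor. In that case only types with $I(V)\le R+o(1)$ occur, and the union–Bhattacharyya bound gives $q(i,B)\le2^{-nE_{\rm ex}(R)+o(n)}$. Hence $q(i,B)\le2^{-nE_{\rm cl}(R)+o(n)}$.

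With probability at least $1-2/n$, at least $m$ indices of $B$ have this property. For the BSC, $E_{\rm cl}=E_{\rm TLC}$, and (11) follows for every $r$.

*Converse.* Let $V$ be the binary joint distribution with uniform marginals and crossover probability $\delta$. Then
$$I(V)=R_{\rm GV}(\delta),\qquad d(V)=\delta B_p,\qquad I_Y(V)=1-H\big(\delta/2+(1-\delta)p\big).$$
By Lemma 4, the hypothesis of Lemma 3 holds if $R_{\rm GV}(\delta)<R$ and $r-R<\gamma(\delta)$.

If $R\le R_{\rm ex}$, these conditions hold for all $\delta$ slightly greater than $\delta_{\rm GV}(R)$. The right side of (4) is at most $\delta B_p+o(1)$. Letting $\delta\downarrow\delta_{\rm GV}(R)$ gives (12).

If $R_{\rm ex}<R<R_{\rm cr}$, take $\delta=\delta_1$. Then $\delta/2+(1-\delta)p=\sqrt p/(\sqrt p+\sqrt{1-p})$, so $I_Y(V)=R_{\rm cr}>r$. Up to $o(1)$, the right side of (4) equals $\delta_1B_p+R_{\rm ex}-R=R_0-R$.

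If $R\ge R_{\rm cr}$, then (12) is the sphere-packing bound, which holds for every code. ∎

## Appendix F: Proofs of Theorems 2 and 3

*Theorem 2.* If $R<R_p^\dagger$, combine (11) with the upper bound in (2).

If $R>R_p^\dagger$, take $s=\lceil2^{nR_p^\dagger}\rceil$ and apply (12) at rate $R_p^\dagger$, with $\varepsilon<R-R_p^\dagger$. Then $s/k\to0$, and w.h.p. $\Lambda\ge2^{n(R-R_p^\dagger-\varepsilon)-o(n)}$. The lower bound in (2) tends to 1. ∎

*Theorem 3.* Let $t$ be the largest even integer not exceeding $\delta n$. A code of minimum distance greater than $\delta n$ is an independent set in the graph of Lemma 4.

For (a), Lemma 2 shows that w.h.p. no such subcode has size $\lceil2^{nR}\rceil$, for any fixed $R\in(R_{\rm GV}(\delta),r)$. If instead $R<R_{\rm GV}(\delta)$, each of the first $\lceil2^{nR}\rceil$ words is within distance $\delta n$ of another of them with probability $o(1)$. Deleting those words leaves a code of rate $R$ w.h.p.

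For (b), if $R<R_{\rm GV}(\delta)$, choosing the words one at a time gives $\varphi\ge(1-m2^{-nR_{\rm GV}(\delta)})^m=2^{-o(m)}$.

If $R>R_{\rm GV}(\delta)$, take $\beta=2^{-n\gamma'}$ with $0<\gamma'<\gamma(\delta)$. Every independent set lies in one of the sets $A(S)$ of Appendix B. Hence $\varphi\le(2^n+1)^u\beta^m$, where $u=o(m)$. Let $\gamma'\uparrow\gamma(\delta)$. ∎

## Appendix G: Proof of Theorem 4

Take $E^*=E_{\rm cl}(R)$. Appendix E already proves (11). By Lemma 1, all the assertions follow once (12) is proved.

The function $I(V)+\lambda d(V)$ is strictly convex on couplings of $P$ with itself. Its minimizer $V_\lambda$ is therefore unique, symmetric and continuous in $\lambda$. It has full support, since $x\log x$ has infinite slope at zero. Lagrange multipliers give
$$V_\lambda(a,b)=c_ac_bZ(a,b)^\lambda \tag{13}$$
with positive numbers $c_a$ depending on $\lambda$. In particular, $V_\lambda$ is a positive definite matrix when $W$ is positive definite and $\lambda>0$. For $V=V_1$, the law (3) makes $X-Y-X'$ a Markov chain, so $R_{\rm ex}\le R_{\rm cr}$.

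*The range $R\le R_{\rm ex}$.* Since $I(V_0)=0$, there is a smallest $\lambda\in(0,1]$ with $I(V_\lambda)=R$. Every $V$ with $I(V)\le R$ satisfies
$$d(V)+I(V)-R\ \ge\ d(V)+\frac{I(V)-R}{\lambda}\ \ge\ d(V_\lambda).$$
Hence $E_{\rm ex}(R)=d(V_\lambda)$.

For $\lambda'<\lambda$ we have $I(V_{\lambda'})<R$. In case (a), Lemma 5(a) supplies the graphs needed in Lemma 3. In case (b), Lemma 5(b) does so, with one value of $\xi$ for all $\lambda'$ near $\lambda$. The right side of (4) is at most $d(V_{\lambda'})+o(1)$. Letting $\lambda'\uparrow\lambda$ proves (12).

*The range $R_{\rm ex}<R\le R_{\rm cr}$.* Here $E_{\rm ex}(R)=d(V_1)+I(V_1)-R$. In case (b), let $\gamma$ be the smaller of $R_{\rm cr}-R$ and the constant of Lemma 5(b) for $V_1$. In both cases $r\le R_{\rm cr}=I_Y(V_1)$. Lemmas 3 and 5 with $V=V_1$ give (12).

*The range $R>R_{\rm cr}$.* Let $Q$ be the law of $(X,Y)$ in (3) for $V=V_1$. By (13), $Q(a,y)=c_a\sqrt{W(y|a)Q_Y(y)}$. For every $Q'$ with input marginal $P$ and finite divergence from $P\times W$,
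$$D(Q'\|P\times W)+I(Q')=2D(Q'\|Q)-D(Q'_Y\|Q_Y)+2\sum_aP(a)\log\frac{c_a}{P(a)} .$$
By data processing, the left side, which is convex in $Q'$, is minimized at $Q$.

Let $Q'$ attain $E_{\rm r}(R)$. If $I(Q')>R$, move $Q'$ along the segment toward $Q$ until $I(Q')=R$. This does not increase the left side. We may therefore assume that $I(Q')\le R$ and $D(Q'\|P\times W)\le E_{\rm r}(R)$. Since $I(Q)=R_{\rm cr}<R$, a further small move gives $I(Q')<R$ with an arbitrarily small increase in the divergence.

The sphere-packing bound [4, Ch. 10] states that, for such a $Q'$, codes of composition $P_n\to P$ and rate tending to $R$ have maximal error probability at least $2^{-nD(Q'\|P\times W)-o(n)}$. This proves (12). ∎
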